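\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Dbb}{\mathbb{D}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ftt}{\mathtt{F}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Kcl}{\mathcal{K}}
\newcommand{\nov}{\widehat{\Z G}^{\phi}}
\newcommand{\novm}{\widehat{\Z G}^{-\phi}}
\DeclareMathOperator{\aker}{Aker}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Higher quasi-BNS invariants]{Higher quasi-BNS invariants and quasi-fibring of hyperbolic groups}
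\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Heuer--Kielak on quasi-BNS invariants to homotopical invariants $Q\Sigma^n(G)$ of every degree, and we show that for many hyperbolic groups these invariants are large. If $\partial G$ is $(n-1)$-connected, locally $(n-1)$-connected, and has the disjoint $n$-discs property, then the homogeneous quasimorphisms whose approximate kernels are of type $\Ftt_n$ are pointwise dense among all homogeneous quasimorphisms. In particular, random groups and fundamental groups of closed negatively curved manifolds of dimension at least four admit unbounded quasimorphisms with coarsely connected level sets. So do some groups with positive first $\ell^2$-Betti number.
\end{abstract}

\maketitle

\section{Introduction}

The invariant $\Sigma(G)$ of Bieri--Neumann--Strebel~\cite{BNS} decides which epimorphisms $G \to \Z$ are algebraic fibrings, that is, have finitely generated kernel. Heuer--Kielak~\cite{HK} enlarged it to a subset $Q\Sigma(G)$ of the space $Q^h(G)$ of homogeneous quasimorphisms. They showed that the basic results of the classical theory, including the theorem of Sikorav~\cite{Sik}, survive.

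\begin{thm}[\cite{HK}]\label{HK}
Suppose that $G$ is finitely generated and that $\phi \in Q^h(G)$ has positive defect.
\begin{enumerate}
\item Among the quasimorphisms of any fixed defect, $Q\Sigma(G)$ is open for the topology of pointwise convergence.
\item Both $\phi$ and $-\phi$ lie in $Q\Sigma(G)$ precisely when the approximate kernel $\aker \phi$ is approximately finitely generated.
\item The group $\Hrm_1(G;\nov)$ vanishes precisely when $\phi \in Q\Sigma(G)$.
\end{enumerate}
\end{thm}

We call a quasimorphism satisfying the conditions in (2) a \emph{quasi-fibring}. These have been studied from two sides. On the algebraic side, Heim--Thomas~\cite[Section 5]{HT} proved a Sikorav-style theorem in all degrees, relating Novikov homology to homological finiteness properties of $\aker\phi$, and used it to study quasi-fibred Poincar\'e duality groups of dimension $3$. On the geometric side, where one speaks of \emph{uniform} quasimorphisms, Calegari--Loukidou~\cite{CL1} showed that a quasi-fibring of a hyperbolic group $G$ yields a \emph{zipper}: two disjoint, non-empty, invariant, path-connected subsets of $\partial G$. For closed hyperbolic $3$-manifolds, their work~\cite{CL2} together with that of Calegari--Zung shows that uniform quasimorphisms form open convex cones, which correspond to pseudo-Anosov flows without perfect fits.

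These results leave open the question of which groups quasi-fibre. Heim--Thomas suggest that many hyperbolic groups should do so, at least virtually. In this article we prove Theorem~\ref{HK} for homotopical invariants $Q\Sigma^n(G)$ of all degrees, where $Q\Sigma^1 = Q\Sigma$. We then show that the resulting conditions are met for a large class of hyperbolic groups, without passing to a subgroup of finite index.

\begin{thm}\label{general}
Let $G$ be of type $\Ftt_n$, with $n \ge 1$, and let $\phi \in Q^h(G)$ be non-zero.
\begin{enumerate}
\item\label{g open} Among the quasimorphisms of defect at most any given constant, $Q\Sigma^n(G)$ is open for the topology of pointwise convergence. It is also a union of convex cones that are open in the norm topology of $Q^h(G)$.
\item\label{g kernel} If $\phi$ has positive defect, then $\aker \phi$ is approximately of type $\Ftt_n$ if and only if $\pm\phi \in Q\Sigma^n(G)$.
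\item\label{g Sikorav} We have $\phi \in Q\Sigma^n(G)$ if and only if $\Hrm_i(G;\nov)=0$ for all $i \le n$ and, in case $n \ge 2$, also $\phi \in Q\Sigma^2(G)$.
\end{enumerate}
\end{thm}

The proof adapts the $\Sigma^n$-criterion of Bieri--Renz~\cite{BR} and Renz~\cite{Renz}. The link with higher Novikov homology in \eqref{g Sikorav} was first made in \cite{HT}; what we add there is the homotopical statement. A quasimorphism satisfying the conditions in \eqref{g kernel} will be called a \emph{quasi-fibring of type $\Ftt_n$}.

Our main result is the following. A compact metric space has the \emph{disjoint $n$-discs property} if any two maps from the $n$-disc into it can be uniformly approximated by maps with disjoint images.

\begin{thm}\label{main}
Let $n \ge 1$, and let $G$ be a hyperbolic group whose boundary is non-empty, $(n-1)$-connected, locally $(n-1)$-connected, and has the disjoint $n$-discs property.
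\begin{enumerate}
\item The space $Q^h(G)$ contains linear subspaces of every finite dimension all of whose non-zero elements are quasi-fibrings of type $\Ftt_n$.
\item For every $\psi \in Q^h(G)$ and every finite $F \subseteq G$, some quasi-fibring of type $\Ftt_n$ agrees with $\psi$ on $F$.
\end{enumerate}
\end{thm}

\begin{cor}\label{applications}
\leavevmode
\begin{enumerate}
\item Every hyperbolic group with Menger curve boundary quasi-fibres. Hence, with overwhelming probability, so does a random group at any density in $(0,\frac12)$.
\item There are quasi-fibred groups with positive first $\ell^2$-Betti number.
\item The fundamental group of a closed negatively curved manifold of dimension $d \ge 4$ has a quasi-fibring of type $\Ftt_{\lfloor d/2\rfloor -1}$. If the Euler characteristic is non-zero, then it has none of type $\Ftt_{\lfloor d/2\rfloor}$.
\item Let $G$ be a torsion-free hyperbolic group with one-dimensional boundary that does not split over a trivial or infinite cyclic subgroup. Then $G$ quasi-fibres if and only if $\partial G$ is the Menger curve.
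\end{enumerate}
\end{cor}

Item (2) marks a limit of the analogy with the classical theory. The first $\ell^2$-Betti number obstructs virtual algebraic fibring, and for infinite finitely generated RFRS groups it is the only obstruction, by a theorem of Kielak~\cite{Kie}. Theorem~\ref{main} says nothing about closed $3$-manifolds, as the $2$-sphere does not have the disjoint arcs property.

The proof of Theorem~\ref{main} goes in the direction opposite to \cite{CL1}, from the boundary to a quasimorphism. We look for a family of geodesic rays that is rich enough for its endpoints to contain many discs, but in which no ray runs backwards along another for a long time. Counting long segments of such rays, as in Epstein--Fujiwara~\cite{EF}, gives a quasimorphism that grows along all of them. To find the family, we first construct many disjoint \emph{tracks} along which discs can be steered to infinity, and make them the vertices of a tournament. At regular intervals each ray checks which tracks it has recently traversed backwards, and switches to a track that beats them all. If two rays ran against each other, two tracks would have to beat one another.

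\section{Quasimorphisms and approximate finiteness properties}

Throughout, $n \ge 1$ and $G$ is a group of type $\Ftt_n$ with a finite symmetric generating set $S$. We write $\drm$ for the word metric, $|g| = \drm(1,g)$, and $B_r = \{g : |g| \le r\}$. \emph{Maps} are continuous, whereas \emph{functions} need not be. The $k$-disc is $\Dbb^k$, its boundary is $\Sbb^{k-1}$, and $0 \in \N$.

\subsection{Approximate connectivity}

A function $u$ from a topological space to $G$ is \emph{$r$-continuous} if every point has a neighbourhood whose image has diameter at most $r$. Moving the values of $u$ by at most $a$ gives an $(r+2a)$-continuous function.

\begin{dfn}
A non-empty set $A \subseteq G$ is \emph{approximately $(n-1)$-connected} if for every $r$ there is $r'$ such that, for $1 \le k \le n$, every $r$-continuous function $\Sbb^{k-1} \to A$ extends to an $r'$-continuous function $\Dbb^k \to A$. An approximate subgroup with this property is \emph{approximately of type $\Ftt_n$}.
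\end{dfn}

An $r$-continuous function on a compact polyhedron, restricted to the vertices of a fine triangulation, defines a simplicial map to a Rips complex. Conversely, a map to a Rips complex gives an $r$-continuous function, with $r$ depending only on the Rips parameter, by choosing a vertex in each simplex. So the definition says that every Rips complex of $A$ lies in a larger one in which all its spheres of dimension less than $n$ are null-homotopic. This is the usual notion of coarse $(n-1)$-connectivity. For subgroups it is equivalent to type $\Ftt_n$ by \cite{Alonso}, and for $n=1$ it is the approximate finite generation of \cite{CHT,HK}.

\subsection{A model space}

Fix an $(n-1)$-connected simplicial complex $X$ of dimension at most $n$ on which $G$ acts freely, simplicially and cocompactly. Choose a \emph{representative} in every orbit of open simplices, and let $p \colon X \to G$ be the equivariant function equal to $1$ on the representatives. There is $r_0$ such that the image under $p$ of every closed star has diameter at most $r_0$. In particular, $p$ is $r_0$-continuous.

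\begin{lemma}\label{realise}
For every $r$ there is $r'$ with the following property. Let $K$ be a compact polyhedron of dimension at most $n$, with a possibly empty subpolyhedron $K_0$, and let $u \colon K \to G$ be $r$-continuous. Then every map $s \colon K_0 \to X$ with $\drm(ps,u) \le r$ on $K_0$ extends to a map $\bar u \colon K \to X$ with $\drm(p\bar u,u) \le r'$ on $K$.
\end{lemma}
\begin{proof}
Triangulate $(K,K_0)$ so that $u$ takes every simplex to a set of diameter at most $r$. Send each vertex $v \notin K_0$ to a point of $p^{-1}(u(v))$. The $(n-1)$-skeleton of a finite subcomplex of $X$ is null-homotopic in a larger finite subcomplex. Hence for every $a$ there is $b$ such that, for all $g \in G$, spheres of dimension less than $n$ in $p^{-1}(gB_a)$ are null-homotopic in $p^{-1}(gB_b)$. Use this to extend over one skeleton at a time.
\end{proof}

We call $\bar u$ a \emph{realisation} of $u$. By realising a sphere, filling it in $X$ and applying $p$, we see that $G$ itself is approximately $(n-1)$-connected.

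\subsection{Approximate kernels}

The \emph{defect} of $\phi \colon G \to \R$ is
\[
D(\phi) = \sup_{g,h \in G} |\phi(gh)-\phi(g)-\phi(h)|.
\]
The function $\phi$ is a \emph{quasimorphism} if $D(\phi)<\infty$, and is \emph{homogeneous} if it restricts to a homomorphism on every cyclic subgroup. Every quasimorphism is at bounded distance from a unique homogeneous one, its \emph{homogenisation}, and for $\phi \in Q^h(G)$ we have $D(\phi) = \sup \phi([g,h])$; see \cite[Lemmata 2.21 and 2.24]{scl}. We give $Q^h(G)$ the norm $\|\phi\| = D(\phi) + \max_{s \in S}|\phi(s)|$, so that
\[
|\phi(g)-\phi(h)| \le \|\phi\|\, \drm(g,h).
\]
As in \cite{HK}, we put
\[
G_\phi = \{g : \phi(g)>0\} \quad\text{and}\quad \aker\phi = \{g : |\phi(g)| \le 2D(\phi)\}.
\]

\begin{lemma}\label{neighbourhoods}
Let $\phi \in Q^h(G)$ be non-zero. A subset of $G$ lies in a bounded neighbourhood of $G_\phi$ if and only if $\phi$ is bounded below on it. If $D(\phi)>0$, then a subset lies in a bounded neighbourhood of $\aker\phi$ if and only if $\phi$ is bounded on it.
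\end{lemma}
\begin{proof}
The conditions are necessary because $\phi$ is Lipschitz. For the converse in the first statement, multiply on the right by a fixed element with large $\phi$-value. For the second, take a commutator $c$ with $0<\phi(c) \le D(\phi)$. Given $g$, choose $k \in \Z$ with $|\phi(g)+k\phi(c)| \le D(\phi)$. Then $gc^k \in \aker\phi$, and $|k|$ is bounded in terms of $|\phi(g)|$.
\end{proof}

\section{Higher quasi-BNS invariants}

\subsection{Definition and criteria}

We set
\[
Q\Sigma^n(G) = \{\phi \in Q^h(G)\smallsetminus\{0\} : G_\phi \text{ is approximately $(n-1)$-connected}\}.
\]
We will give two criteria for membership. The first is equivariant and is modelled on \cite{BR,Renz}. The second is the one we can verify in hyperbolic groups.

\begin{dfn}
A \emph{push} is a $G$-equivariant cellular map $P \colon X \to X$. It determines a finite set $F(P) = \{p(x)^{-1}p(Px) : x \in X\}$ and a convex cone
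\[
\Kcl(P) = \{\psi \in Q^h(G) : \min \psi(F(P)) > D(\psi)\}.
\]
\end{dfn}

\begin{dfn}\label{ascending}
A quasimorphism $\phi \in Q^h(G)$ is \emph{$n$-ascending} if for every $r$ there is $C>0$ with the following property. For every $r$-continuous $u \colon \Dbb^n \to G$ there is a $C$-continuous $U \colon \Dbb^n \times [0,\infty) \to G$ with $U(x,0)=u(x)$ and
\[
\phi(U(x,t)) - \phi(U(x,s)) \ge \frac{t-s}{C} - C \qquad \text{for all $x$ and all $s \le t$.}
\]
\end{dfn}

The same then holds for $\Dbb^k$ with $k \le n$, since it is a retract of $\Dbb^n$.

We treat $G_\phi$ and $\aker\phi$ together. Fix $\phi \ne 0$. Either let $A = G_\phi$ and $\alpha(t) = \max\{-t,0\}$, or suppose that $D(\phi)>0$ and let $A = \aker\phi$ and $\alpha(t)=|t|$. For $h \in G$ put
\[
X(h,a) = \{x \in X : \alpha(\phi(p(x))-\phi(h)) \le a\},
\]
and consider the following condition.
\begin{itemize}
\item[$(\ast_k)$] For every $a$ there is $b$ such that every map $\Sbb^{k-1} \to X(1,a)$ extends to a map $\Dbb^k \to X(1,b)$.
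\end{itemize}

\begin{lemma}\label{push}
\leavevmode
\begin{enumerate}
\item If $1 \le k \le n$ and $A$ is approximately $(k-1)$-connected, then $(\ast_k)$ holds.
\item If $(\ast_1),\dots,(\ast_n)$ hold, then there are pushes $P$ with $\min\phi(F(P))$ arbitrarily large.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $s \colon \Sbb^{k-1} \to X(1,a)$ be a map. By Lemma~\ref{neighbourhoods}, $ps$ is at bounded distance from an $r$-continuous function to $A$. Extend that function over $\Dbb^k$ inside $A$, and take a realisation extending $s$. All the constants involved depend only on $a$.

(2) We have $gX(h,a) \subseteq X(gh,a+2D(\phi))$. So $(\ast_k)$ holds with any $h$ in place of $1$, and with $b$ independent of $h$. The smallest subcomplex containing $X(h,b)$ lies in $X(h,b+r_0\|\phi\|)$. After enlarging $b$, cellular approximation therefore lets us fill spheres lying in $X^{(k-1)}$ by discs lying in $X^{(k)}$.

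Fix $h$. We define $P$ on $X^{(k)}$ by induction, so that the representatives of dimension at most $k$ are sent into $X(h,a_k)$, with $a_k$ independent of $h$. A representative vertex $v$ is sent to $hv$. Every proper face of a representative $k$-simplex $\sigma$ has the form $g\tau$, with $\tau$ a representative and $|g| \le r_0$. Hence
\[
P(\partial\sigma) \subseteq X\big(h,\,a_{k-1}+r_0\|\phi\|+D(\phi)\big).
\]
Extend $P$ over $\sigma$ using the previous paragraph, and then equivariantly. In the end $\min\phi(F(P)) \ge \phi(h)-a_n$, and $\phi(h)$ can be as large as we wish.
\end{proof}

The next lemma takes the place of the peak reduction used in \cite{HK}.

\begin{lemma}\label{truncate}
Let $\phi$ be $n$-ascending. For every $r$ there is $r'$ with the following property. If $k \le n$ and $u \colon \Dbb^k \to G$ is $r$-continuous with $\phi u \ge -2D(\phi)$ on $\Sbb^{k-1}$, then there is an $r'$-continuous $u' \colon \Dbb^k \to G$ that agrees with $u$ on $\Sbb^{k-1}$ and satisfies
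\[
|\phi u' - \max\{\phi u,0\}| \le r'.
\]
\end{lemma}
\begin{proof}
Take $C$ and $U$ as in Definition~\ref{ascending}, and put
\[
\theta(x,t) = \phi(U(x,t)) - \max\{\phi(u(x)),0\}, \qquad a = 2C\|\phi\|+2D(\phi).
\]
Locally, $\theta$ varies by at most $a$. Moreover $\theta(x,0) \le 0$, and $\theta(x,t) \to \infty$ as $t \to \infty$. So for every $x$ there is $t_x$ with $|\theta(x,t_x)| \le a$; for $x \in \Sbb^{k-1}$ we take $t_x=0$. Choose an open neighbourhood $O_x$ of $x$ on which $|\theta(\cdot,t_x)| \le 2a$, and which misses $\Sbb^{k-1}$ if $x$ is an interior point.

Average the numbers $t_x$ using a finite partition of unity subordinate to this cover. We get a map $\tau \colon \Dbb^k \to [0,\infty)$ vanishing on $\Sbb^{k-1}$. Every $\tau(y)$ lies between two times $t$ at which $|\theta(y,t)| \le 2a$. Since $\theta(y,\cdot)$ never drops by more than $C$, we have $|\theta(y,\tau(y))| \le 2a+C$. Put $u'(y) = U(y,\tau(y))$.
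\end{proof}

\begin{thm}\label{criteria}
For non-zero $\phi \in Q^h(G)$ the following are equivalent.
\begin{enumerate}
\item $\phi \in Q\Sigma^n(G)$.
\item There are pushes $P$ with $\min\phi(F(P))$ arbitrarily large.
\item $\phi \in \Kcl(P)$ for some push $P$.
\item $\phi$ is $n$-ascending.
\end{enumerate}
\end{thm}
\begin{proof}
Lemma~\ref{push} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is clear.

\smallskip\noindent$\mathbf{(3)\Rightarrow(4)}$
Put $\epsilon = \min\phi(F(P))-D(\phi)>0$. Then $\phi(p(Py)) \ge \phi(p(y))+\epsilon$ for all $y \in X$. Given $u$, take a realisation $\bar u$, and set $U(x,0)=u(x)$ and $U(x,t) = p(P^{\lfloor t\rfloor}\bar u(x))$ for $t>0$. Each function $pP^j\bar u$ is $r_0$-continuous, and consecutive ones are uniformly close because $F(P)$ is finite. So $U$ is as required.

\smallskip\noindent$\mathbf{(4)\Rightarrow(1)}$
Extend a given $r$-continuous function $\Sbb^{k-1} \to G_\phi$ over $\Dbb^k$ inside $G$, and apply Lemma~\ref{truncate}. On the resulting disc $\phi$ is bounded below, so Lemma~\ref{neighbourhoods} lets us move the values at interior points into $G_\phi$ by a bounded amount. All the bounds depend only on $r$.
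\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}\eqref{g open}]
By Theorem~\ref{criteria}, $Q\Sigma^n(G)$ is the union of the cones $\Kcl(P)$, and these are open in the norm topology. Given $\phi \in Q\Sigma^n(G)$ and $D_0 \ge D(\phi)$, choose $P$ with $\min\phi(F(P))>D_0$. The condition $\min\psi(F(P))>D_0$ is open for pointwise convergence, and together with $D(\psi) \le D_0$ it implies that $\psi \in \Kcl(P)$.
\end{proof}

\subsection{Finiteness properties of approximate kernels}

\begin{thm}\label{kernel}
Let $\phi \in Q^h(G)$ have positive defect. Then $\aker\phi$ is approximately of type $\Ftt_n$ if and only if $\pm\phi \in Q\Sigma^n(G)$.
\end{thm}
\begin{proof}
If $\aker\phi = \aker(-\phi)$ is approximately of type $\Ftt_n$, then Lemma~\ref{push} shows that $\phi$ and $-\phi$ satisfy Theorem~\ref{criteria}(2).

Conversely, suppose that $\phi$ and $-\phi$ are $n$-ascending. Extend a given $r$-continuous function $\Sbb^{k-1} \to \aker\phi$ over $\Dbb^k$ inside $G$. Lemma~\ref{truncate} for $\phi$ gives an extension $u'$ with $\phi u' \ge -r'$. The same lemma for $-\phi$, applied to $u'$, gives an $r''$-continuous extension $u''$ with $|\phi u''| \le r'+r''$. Here $r'$ and $r''$ depend only on $r$. Finally, move the values at interior points into $\aker\phi$ using Lemma~\ref{neighbourhoods}.
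\end{proof}

This is Theorem~\ref{general}\eqref{g kernel}.

\section{Sikorav's theorem for higher quasi-BNS invariants}

The \emph{Novikov ring} $\nov$ consists of the formal sums $\sum \lambda_g g$, with $\lambda_g \in \Z$, whose support meets every set $\phi^{-1}((-\infty,t])$ in finitely many points. Convolution makes it a ring containing $\Z G$. The chain-level part of the following proof is the classical one for characters; compare \cite{BR,Sik} and \cite[Section 5]{HT}.

\begin{thm}\label{sikorav}
Let $\phi \in Q^h(G)$ be non-zero. Then $\phi \in Q\Sigma^n(G)$ if and only if $\Hrm_i(G;\nov)=0$ for all $i \le n$ and, in case $n \ge 2$, also $\phi \in Q\Sigma^2(G)$.
\end{thm}
\begin{proof}
Extend the chain complex of $X$, in degrees above $n$, to a free resolution $\Cbf$ of $\Z$, and put $\widehat\Cbf = \nov \otimes_{\Z G} \Cbf$. In degrees at most $n$ we use the representatives as a basis.

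Suppose that $\phi \in Q\Sigma^n(G)$. If $n \ge 2$, then $\phi \in Q\Sigma^2(G)$ by definition. Take a push $P$ with $\epsilon = \min\phi(F(P))-D(\phi)>0$. The matrix entries of the chain map $P_*$ are supported on $F(P)$, so those of $P_*^j$ are supported where $\phi \ge j\epsilon$. Hence $1-P_*$ is invertible on $\widehat\Cbf_i$ for $i \le n$, with inverse $\sum_j P_*^j$. Since $P_*$ lifts the identity of $\Z$, we have $1-P_* = \partial h+h\partial$ in degrees at most $n$, for some $\Z G$-linear $h$. If $z \in \widehat\Cbf_i$ is a cycle and $i \le n$, then $z' = (1-P_*)^{-1}z$ is a cycle as well, and $z = \partial hz'$.

\smallskip
Now suppose that $\widehat\Cbf$ is exact in degrees at most $n$. As it is free, there are $\nov$-linear maps $s \colon \widehat\Cbf_i \to \widehat\Cbf_{i+1}$, for $i \le n$, with $\partial s+s\partial=1$. Their matrices have finitely many non-zero entries. Deleting from these entries all terms above a high level of $\phi$, we obtain maps $\bar s$ defined over $\Z G$. For a chain $y$ in $X$, let $v(y)$ be the minimum of $\phi p$ on the open simplices occurring in $y$. If the level is high enough, then the chain map
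\[
Q = 1-\partial\bar s-\bar s\partial = \partial(s-\bar s)+(s-\bar s)\partial
\]
satisfies $v(Qy) \ge v(y)+1$. There is also $b_0$ with $v(\bar sy) \ge v(y)-b_0$ in degrees below $n$. Every reduced cycle $z$ of degree below $n$ in $X$ is of the form $\partial y$, and then
\[
z = \partial\Big(Q^jy+\sum_{i<j}\bar sQ^iz\Big).
\]
For large $j$, the chain in brackets has $v$-value at least $v(z)-b_0$.

Use the notation of Lemma~\ref{push} with $A=G_\phi$, and let $X_a$ be the smallest subcomplex containing $X(1,a)$. We have shown that for every $a$ there is $b$ such that $X_a \to X_b$ is zero on reduced homology in degrees below $n$. This gives $(\ast_1)$. If $n \ge 2$, then $(\ast_2)$ follows from $\phi \in Q\Sigma^2(G)$ and Lemma~\ref{push}(1).

Suppose that $(\ast_1),\dots,(\ast_k)$ hold, where $2 \le k<n$. Then the inclusion of $X_b^{(k-1)}$ is null-homotopic in some $X_{b'}$, as one sees by extending it over the cone one skeleton at a time. So $X_b \to X_{b'}$ factors through the union of $X_b$ and the cone on $X_b^{(k-1)}$. This union is $(k-1)$-connected, and every $k$-sphere in $X_a$ is null-homologous in it. The Hurewicz theorem now gives $(\ast_{k+1})$. We conclude by Lemma~\ref{push}(2) and Theorem~\ref{criteria}.
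\end{proof}

This completes the proof of Theorem~\ref{general}.

\section{Quasi-fibring of hyperbolic groups}

In this section $G$ is as in Theorem~\ref{main}. Being hyperbolic, it is of type $\Ftt_n$.

\subsection{Rays}

Let $\overline G = G \cup \partial G$. We write $(x|y)_g$ for the Gromov product on $\overline G$, and omit $g$ when $g=1$. A \emph{ray} is an isometric embedding $\gamma \colon \N \to G$, and it is \emph{based} if $\gamma(0)=1$. For real $t \ge 0$ we put $\gamma(t)=\gamma(\lfloor t\rfloor)$. The \emph{direction} of $\gamma$ at time $t$ is
\[
\dot\gamma(t) = \gamma(t)^{-1}\gamma(\infty) \in \partial G.
\]
We use the following standard facts, valid for a suitable constant $\delta$; see \cite[Chapter III.H]{BH}.
\begin{itemize}
\item[(H1)] Let $\beta,\gamma$ be based rays. If $t \le (\beta(\infty)|\gamma(\infty))$, then $\drm(\beta(t),\gamma(t)) \le \delta$. For every $t$ we have $(\beta(\infty)|\gamma(\infty)) \ge t-\drm(\beta(t),\gamma(t))-\delta$.
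\item[(H2)] Two rays with the same endpoint eventually lie in the $\delta$-neighbourhoods of each other.
\item[(H3)] If $\gamma$ is a based ray and $g \in G$, then $\drm(g,\gamma(|g|)) \le 2(1|\gamma(\infty))_g+\delta$.
\item[(H4)] For some $\epsilon>0$, the topology of $\partial G$ is given by a metric that agrees with $\exp(-\epsilon(\xi|\eta))$ up to a bounded factor.
\end{itemize}
Also, the Gromov product is bounded on the product of two disjoint closed subsets of $\overline G$.

Suppose that $f$ and $m$ are maps from a space to $\partial G$ and $[0,\infty)$, and that $\gamma_x$ is any based ray to $f(x)$. By (H1), the function $x \mapsto \gamma_x(m(x))$ is $(2\delta+2)$-continuous.

\subsection{Negligible subsets of the boundary}

A closed set $Y \subseteq \partial G$ is a \emph{$Z_n$-set} if the maps missing $Y$ are dense in the space of maps $\Dbb^n \to \partial G$, with the uniform topology. Such maps form an open set, so $Z_n$-sets are preserved by finite unions. They are also preserved by the action of $G$. The following facts are standard in the theory of $Z$-sets (compare \cite{Tor,Bes}), and we include the short proofs.

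\begin{lemma}\label{Zsets}
\leavevmode
\begin{enumerate}
\item Points of $\partial G$ are $Z_n$-sets.
\item There is a countable union $A_0$ of $Z_n$-sets such that every compact subset of $\partial G \smallsetminus A_0$ is a $Z_n$-set.
\item If $A$ is a countable union of $Z_n$-sets, then $\partial G \smallsetminus A$ is non-empty and $(n-1)$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any map has two approximations with disjoint images, and one of them misses the given point.

(2) Let $O_1,O_2,\dots$ list a countable base of non-empty open subsets of the space of maps $\Dbb^n \to \partial G$, with every set repeated infinitely often. In the completely metrisable space $\prod O_i$, the condition that two given coordinates have disjoint images is open and dense. Baire's theorem gives $f_i \in O_i$ with pairwise disjoint images. The family $\{f_i\}$ stays dense when one member is removed, so every image is a $Z_n$-set. Let $A_0$ be the union of the images.

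(3) The complement is non-empty by Baire's theorem. Let $s \colon \Sbb^{k-1} \to \partial G \smallsetminus A$ be a map, with $k \le n$. Its extensions $\Dbb^k \to \partial G$ form a non-empty complete metric space. By Baire's theorem again, it suffices to show that for a $Z_n$-set $Y$ and a compact polyhedron $K$ in the interior of $\Dbb^k$, the open set of extensions sending $K$ off $Y$ is dense.

Given an extension $f$, choose $f' \colon \Dbb^k \to \partial G \smallsetminus Y$ close to $f$, and a fine triangulation of $\Dbb^k$ in which $K$ is a subcomplex. Use $f'$ on $K$, and use $f$ on $\Sbb^{k-1}$ and on the remaining vertices. Since $\partial G$ is compact and locally $(n-1)$-connected, small spheres of dimension less than $n$ bound uniformly small discs. We may therefore extend over the remaining simplices, one skeleton at a time, and obtain an extension of $s$ as close to $f$ as desired.
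\end{proof}

The next lemma assigns to every point of $X$ a boundary point lying beyond it, as seen from $1$, using only finitely many local models.

\begin{lemma}\label{outward}
Let $A$ be a $G$-invariant countable union of $Z_n$-sets. There are a map $e \colon X \to \partial G$, a compact set $Y \subseteq \partial G \smallsetminus A$ and a constant $C$ such that for all $x \in X$
\[
p(x)^{-1}e(x) \in Y \qquad\text{and}\qquad (1|e(x))_{p(x)} \le C.
\]
\end{lemma}
\begin{proof}
We construct maps $e_h \colon X \to \partial G \smallsetminus A$, for $h \in G$, such that $e_{gh}(gx) = ge_h(x)$ and every closed simplex $\sigma$ has the following property.
\begin{itemize}
\item[$(\dagger)$] There are only finitely many distinct maps $e_h|_\sigma$. For each such map $b$, the closure in $\overline G$ of $\{h : e_h|_\sigma=b\}$ misses the image of $b$.
\end{itemize}
Suppose that this has been done on the $(k-1)$-skeleton, and let $\sigma$ be the closure of a representative $k$-simplex. There are finitely many maps $b = e_h|_{\partial\sigma}$; for $k=0$ there is only the empty map. Fix one, and put $T_b = \{h : e_h|_{\partial\sigma}=b\}$. By $(\dagger)$ for the faces of $\sigma$, the compact set $\overline{T_b} \subseteq \overline G$ misses the image of $b$.

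For every $\omega \in \overline{T_b}$, Lemma~\ref{Zsets} provides an extension
\[
b_\omega \colon \sigma \to \partial G \smallsetminus (A \cup \{\omega\})
\]
of $b$. Choose a closed neighbourhood $N_\omega$ of $\omega$ in $\overline G$ that misses the image of $b_\omega$. Finitely many of these neighbourhoods cover $\overline{T_b}$. For $h \in T_b$, pick a member $N_\omega$ of this finite cover containing $h$, and put $e_h|_\sigma=b_\omega$. Then $(\dagger)$ holds for $\sigma$. Since $G$ permutes the simplices freely, the rule $e_{gh}(gx)=ge_h(x)$ extends the definition to the $k$-skeleton.

Put $e=e_1$, and let $Y$ be the union of the finitely many sets $e_h(\sigma)$ with $\sigma$ the closure of a representative. If $p(x)=g$, then $g^{-1}x$ lies in a representative, and so $g^{-1}e(x) = e_{g^{-1}}(g^{-1}x) \in Y$. Moreover,
\[
(1|e(x))_g = \big(g^{-1} \,\big|\, e_{g^{-1}}(g^{-1}x)\big)
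\]
is uniformly bounded by $(\dagger)$.
\end{proof}

\subsection{Targets and tracks}

\begin{dfn}
A compact set $Y \subseteq \partial G$ is a \emph{target} if there is $C$ with the following property. For all maps $f \colon \Dbb^n \to \partial G$ and $m \colon \Dbb^n \to [0,\infty)$ there is a map $f' \colon \Dbb^n \to \partial G$ such that, for every $x$ and every based ray $\gamma$ to $f'(x)$,
\[
(f(x)|f'(x)) \ge m(x)-C \qquad\text{and}\qquad \dot\gamma(m(x)) \in Y.
\]
It is a \emph{track} if we can moreover arrange that $\dot\gamma(t) \in Y$ for all $t \ge m(x)$. In either case we say that $f'$ is obtained by \emph{steering $f$ into $Y$ at time $m$}.
\end{dfn}

\begin{lemma}\label{targets}
For every countable union $A$ of $Z_n$-sets there is a target that is a $Z_n$-set and misses $GA$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{outward} to $G(A \cup A_0)$, obtaining $e$ and $Y$. Given $f$ and $m$, choose based rays $\beta_x$ to $f(x)$, let $\bar u$ be a realisation of $x \mapsto \beta_x(m(x))$, and put $f'=e\bar u$. All the bounds below are independent of $f$, $m$ and $x$.

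Let $\gamma$ be a based ray to $f'(x)$, and put $g=p(\bar u(x))$. Then $g$ is at bounded distance from $\beta_x(m(x))$, and so $|g|-m(x)$ is bounded. By (H3) and the choice of $e$, we get $\drm(g,\gamma(m(x))) \le C_1$ for some constant $C_1$. Thus $\beta_x(m(x))$ and $\gamma(m(x))$ are at bounded distance, and (H1) bounds $(f(x)|f'(x))-m(x)$ from below. Since $g^{-1}f'(x) \in Y$, we also have $\dot\gamma(m(x)) \in B_{C_1}Y$. So $B_{C_1}Y$ is a target. It misses $G(A \cup A_0)$, and in particular it is a $Z_n$-set.
\end{proof}

\begin{prop}\label{tracks}
There are tracks $E_1,E_2,\dots$ such that the sets $GE_i$ are pairwise disjoint.
\end{prop}
\begin{proof}
We construct the tracks inductively, with two further properties: $E_i$ is a $Z_n$-set, and every point of $E_i$ is the endpoint of a based ray all of whose directions lie in $E_i$.

Put $A = B_\delta(E_1 \cup \dots \cup E_{i-1})$. By Lemma~\ref{targets} there are a target $Y^*$ that is a $Z_n$-set, and a target $Y$ missing $G(A \cup Y^*)$. Let $O$ be a closed neighbourhood of $B_\delta Y$ in $\partial G$ that misses $A \cup Y^*$. Let $R$ be a large integer. For $r \in \{0,\dots,R-1\}$, let $E(r)$ be the set of endpoints of the based rays $\gamma$ satisfying
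\begin{equation}\label{periodic}
\dot\gamma(r+kR) \in O \qquad \text{for all } k \in \N,
\end{equation}
and put $E_i = \bigcup_r E(r)$. Condition \eqref{periodic} passes to pointwise limits of rays, so $E(r)$ is compact. A terminal subray of a ray satisfying \eqref{periodic}, once translated to start at $1$, satisfies \eqref{periodic} for some other value of $r$. So all directions of such a ray lie in $E_i$.

\smallskip\noindent\emph{The set $E_i$ is a $Z_n$-set.}
Steer a given map $f$ into $Y^*$ at the constant time $r+kR$. The resulting map misses $E(r)$, because $Y^* \cap O = \emptyset$. By (H4) it tends to $f$ as $k \to \infty$.

\smallskip\noindent\emph{The set $E_i$ misses $GE_j$ for $j<i$.}
Otherwise some ray $\gamma$ satisfying \eqref{periodic} has the same endpoint as a ray all of whose directions lie in $E_j$. By (H2), $\dot\gamma(t) \in B_\delta E_j \subseteq A$ for all large $t$. This contradicts $A \cap O=\emptyset$.

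\smallskip\noindent\emph{The set $E_i$ is a track if $R$ is large.}
Given $f$ and $m$, put $f_0=f$, and obtain $f_{k+1}$ by steering $f_k$ into $Y$ at time $m+kR$. Summing a geometric series in the metric of (H4), we see that the maps $f_k$ converge uniformly to a map $f'$, and that
\[
(f_k(x)|f'(x)) \ge m(x)+kR-C \qquad \text{for all } k \in \N.
\]
The constant $C$ does not depend on $f$, $m$ or $R$.

Let $\gamma$ be a based ray to $f'(x)$, let $\beta$ be a based ray to $f_{k+1}(x)$, and put $t=m(x)+kR$. Then $\dot\beta(t) \in Y$. If $R \ge C$, then $\drm(\beta(t),\gamma(t)) \le \delta$ by (H1), and so $\xi = \gamma(t)^{-1}f_{k+1}(x)$ lies in $B_\delta Y$. Furthermore,
\[
(\xi|\dot\gamma(t)) = (f_{k+1}(x)|f'(x))_{\gamma(t)} \ge (f_{k+1}(x)|f'(x))-t \ge R-C.
\]
If $R$ is large enough in terms of $C$ and $O$, it follows that $\dot\gamma(m(x)+kR) \in O$ for all $k \in \N$. Hence all directions of $\gamma$ from time $m(x)$ onwards lie in $E_i$.
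\end{proof}

\subsection{Counting quasimorphisms}

By the Morse lemma there is an integer $\mu \ge 1$ with the following property. Let $w$ be a path in the Cayley graph, every subpath of which has length at most $2d+4$, where $d$ is the distance between the ends of that subpath. Then the vertex set of $w$ is within Hausdorff distance $\mu$ of the vertex set of any geodesic with the same ends. Put $\kappa=4\mu$.

Let $W$ be a $G$-invariant set of oriented geodesic segments of a common length $T \ge 3\mu$. For a path $w$, let $|w|$ be its length, and let $|w|_W$ be the largest number of non-overlapping subpaths of $w$ that belong to $W$. Put
\[
c_W(g,h) = \max_w \big(\drm(g,h)-|w|+|w|_W\big) \ge 0,
\]
where $w$ ranges over the paths from $g$ to $h$. The maximum exists since $|w|_W \le |w|/2$. The construction and the next lemma are due to Epstein--Fujiwara~\cite{EF} when $W$ is a single orbit. Their argument applies to any $W$, and we recall it.

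\begin{lemma}\label{counting}
\leavevmode
\begin{enumerate}
\item If $c_W(g,h)>0$ and $\alpha$ is a geodesic from $g$ to $h$, then there are $v \in W$ and $t_0 \in \N$ with $\drm(v(t),\alpha(t_0+t)) \le \kappa$ for $0 \le t \le T-3\mu$.
\item The function $g \mapsto c_W(1,g)-c_W(g,1)$ is a quasimorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ attain the maximum, and let $w'$ be a subpath whose ends are at distance $d$. Replacing $w'$ by a geodesic lowers $|w|_W$ by at most $|w'|/2+2$. Hence $|w'|-d \le |w'|/2+2$, that is, $|w'| \le 2d+4$. So the defining property of $\mu$ applies to $w$ and to its subpaths.

(1) The path $w$ has a subpath $v \in W$. Put $t_0=\drm(g,v(0))$. Since $v(0)$ is within $\mu$ of a geodesic from $g$ to $v(t)$, we have
\[
t_0+t-2\mu \le \drm(g,v(t)) \le t_0+t.
\]
Now $v(t)$ is within $\mu$ of some $\alpha(t')$, and necessarily $|t'-(t_0+t)| \le 3\mu$. Taking $t=T$ shows that $\alpha$ has length at least $t_0+T-3\mu$, and the claim follows.

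(2) Moving $g$ or $h$ along an edge changes $c_W(g,h)$ by at most $2$. If $z$ lies on a geodesic from $g$ to $h$, then
\[
0 \le c_W(g,h)-c_W(g,z)-c_W(z,h) \le 2\mu+1.
\]
The first inequality comes from concatenating paths, and the second from inserting into $w$ a detour to $z$ of length at most $2\mu$. The function $\Phi(g,h)=c_W(g,h)-c_W(h,g)$ is invariant and antisymmetric. Every geodesic triangle has a point $z$ uniformly close to all three sides, and for each side $[g,h]$ the value $\Phi(g,h)$ is uniformly close to $\Phi(g,z)+\Phi(z,h)$. So the sum of $\Phi$ over the three sides is uniformly bounded.
\end{proof}

\subsection{Admissible rays}

A track may well contain rays that run backwards along each other. We remove this possibility with a tournament of the kind asked for by Sch\"utte and constructed by Erd\H{o}s~\cite{Erd}.

\begin{lemma}\label{tournament}
For all $q,M \ge 1$ there is a finite set $V$, partitioned into $M$ \emph{classes}, with a relation $\to$ such that
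\begin{enumerate}
\item there are no $i,j \in V$, equal or not, with both $i \to j$ and $j \to i$;
\item for every class $J$ and every $V' \subseteq V$ with $|V'| \le q$, some $i \in J$ satisfies $i \to j$ for all $j \in V'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take classes of size $N>q$, and orient each pair of distinct elements independently and uniformly at random. The probability that (2) fails is at most $M(MN)^q(1-2^{-q})^{N-q}$, which tends to $0$ as $N \to \infty$.
\end{proof}

Fix $M$, put $q=36n+46$, and take $V$ as in the lemma. Choose tracks $E_i$, for $i \in V$, as in Proposition~\ref{tracks}. Let $\ell$ be a positive integer, which will be chosen large after all these data, and put
\[
L=(12n+15)\ell.
\]
For $i \in V$ and $c \ge 0$ define
\[
\Lambda_i(c) = B_c \cdot \{\beta(\ell) : \beta \text{ is a based ray ending in } E_i\} \cdot B_c.
\]
If $\ell$ is large, then
\begin{equation}\label{disjoint}
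\text{the sets } \Lambda_i(2\delta+\kappa), \text{ for } i \in V, \text{ are pairwise disjoint.}
\end{equation}
Indeed, as $\ell \to \infty$, elements of $\Lambda_i(c)$ can accumulate in $\overline G$ only on $B_cE_i$, and these compact sets are pairwise disjoint. We assume \eqref{disjoint} from now on.

\begin{dfn}
Let $J$ be a class and let $m \ge 0$. The intervals $[a,a+L]$ with $a \in m+L\N$ are called \emph{blocks}. A ray $\gamma$ is \emph{$J$-admissible from time $m$} if every block $[a,a+L]$ can be cut into at most $n+1$ closed intervals, called \emph{legs}, so that each leg $I$ has a \emph{label} $i \in J$ with the following properties.
\begin{itemize}
\item[(A1)] For every integer $t$ with $[t,t+2\ell] \subseteq I$, we have
\[\gamma(t)^{-1}\gamma(t+\ell) \in \Lambda_i(\delta).\]
\item[(A2)] We have $i \to j$ whenever $j \in V$ and there are $\ell$ consecutive integers $t \ge 0$ in $[a-2L,a-2\ell]$ with
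\[\gamma(t+\ell)^{-1}\gamma(t) \in \Lambda_j(\delta+\kappa).\]
\end{itemize}
A \emph{$J$-segment} is a subsegment of such a ray that starts at an integer time not less than $m$.
\end{dfn}

Thus (A1) says that $\gamma$ follows the track $E_i$ during $I$, and (A2) says that $i$ beats every track that $\gamma$ has recently followed backwards. Both conditions are invariant under the left action of $G$. We show that admissible rays are plentiful, and then that they cannot be reversed.

\begin{prop}\label{plenty}
If $\ell$ is large enough, then there is $C$ with the following property. For every class $J$ and all maps $f \colon \Dbb^n \to \partial G$ and $m \colon \Dbb^n \to [0,\infty)$, there is a map $f' \colon \Dbb^n \to \partial G$ such that, for every $x$, we have $(f(x)|f'(x)) \ge m(x)-C$ and every based ray to $f'(x)$ is $J$-admissible from time $m(x)$.
\end{prop}
\begin{proof}
Write $J=\{i_1,\dots,i_N\}$. We construct maps $f_0=f,f_1,f_2,\dots$, dealing with one block at a time.

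Suppose that $f_k$ is given, and put $a=m+kL$. Triangulate $\Dbb^n$ so finely that any two points $x,y$ of a common simplex satisfy
\begin{equation}\label{fine}
|a(x)-a(y)| \le 1 \qquad\text{and}\qquad (f_k(x)|f_k(y)) \ge a(x).
\end{equation}
For every vertex $y$, choose a based ray $\beta_y$ to $f_k(y)$. Let $V_y$ be the set of $j \in V$ such that
\[
\beta_y(t+\ell)^{-1}\beta_y(t) \in \Lambda_j(2\delta+\kappa) \quad \text{for some } t \in \ell\N \cap [a(y)-3L,a(y)].
\]
By \eqref{disjoint}, $|V_y| \le 3L/\ell+1=q$. So we may choose $i(y) \in J$ with $i(y) \to j$ for all $j \in V_y$.

Let $\lambda_\nu(x)$ be the sum of the barycentric coordinates of $x$ at the vertices $y$ with $i(y)=i_\nu$. For $0 \le \nu \le N$, define the map
\[
a_{k,\nu} = a+L(\lambda_1+\dots+\lambda_\nu).
\]
Thus $a=a_{k,0} \le \dots \le a_{k,N}=a+L$. Put $f_{k,0}=f_k$. For $1 \le \nu \le N$, obtain $f_{k,\nu}$ by steering $f_{k,\nu-1}$ into the track $E_{i_\nu}$ at time $a_{k,\nu-1}$. Finally, put $f_{k+1}=f_{k,N}$.

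All steerings performed after $f_{k,\nu}$ has been constructed take place at times at least $a_{k,\nu}$, and there are $N$ steerings per block. Summing a geometric series in the metric of (H4), we see that the maps converge uniformly to a map $f'$ with
\begin{equation}\label{close}
(f_{k,\nu}(x)|f'(x)) \ge a_{k,\nu}(x)-C \qquad \text{for all } k,\ \nu \text{ and } x.
\end{equation}
After enlarging $C$, the case $\nu=0$ and \eqref{fine} also give
\begin{equation}\label{vertex}
(f_k(y)|f'(x)) \ge a_{k,0}(x)-C
\end{equation}
whenever $x$ and $y$ lie in a common simplex of the $k$th triangulation. Since $L \ge 1$, the constant $C$ can be chosen to depend only on $G$, $V$ and the tracks. In particular it is independent of $\ell$, and we require that $\ell \ge C$.

Taking $k=\nu=0$ in \eqref{close} gives the first assertion. Now let $\gamma$ be a based ray to $f'(x)$, and fix $k$. As legs of the block $[a(x),a(x)+L]$ we take those intervals $[a_{k,\nu-1}(x),a_{k,\nu}(x)]$ that have positive length, with labels $i_\nu$. Each such label equals $i(y)$ for a vertex $y$ of the smallest simplex containing $x$. So there are at most $n+1$ legs. Consider one of them, $I$, with label $i_\nu=i(y)$.

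For (A1), let $t$ be an integer with $[t,t+2\ell] \subseteq I$, and let $\beta$ be a based ray to $f_{k,\nu}(x)$. Since $t \ge a_{k,\nu-1}(x)$, we have $\dot\beta(t) \in E_{i_\nu}$, and so $\beta(t)^{-1}\beta(t+\ell) \in \Lambda_{i_\nu}(0)$. Since $t+\ell \le a_{k,\nu}(x)-C$, the rays $\beta$ and $\gamma$ are $\delta$-close at times $t$ and $t+\ell$, by \eqref{close} and (H1). This proves (A1).

For (A2), suppose that $j$ satisfies its hypothesis. One of the $\ell$ consecutive integers, say $t$, is a multiple of $\ell$, and it lies in $[a(y)-3L,a(y)]$ by \eqref{fine}. Since $t+\ell \le a(x)-C$, the rays $\beta_y$ and $\gamma$ are $\delta$-close at times $t$ and $t+\ell$, by \eqref{vertex} and (H1). Hence $j \in V_y$, and so $i(y) \to j$.
\end{proof}

We now fix $\ell$ as in the proposition.

\begin{prop}\label{irreversible}
Let $J$ and $J'$ be classes. Let $v$ be a $J$-segment and $v'$ a $J'$-segment, both parametrised by $\{0,\dots,4L\}$.
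\begin{enumerate}
\item There is $t$ with $\drm(v(t),v'(4L-t))>\kappa$.
\item If $J \ne J'$, then there is $t$ with $\drm(v(t),v'(t))>\kappa$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\gamma$ and $\beta$ be admissible rays containing $v$ and $v'$, and let $[t_0,t_0+4L]$ be the time interval that $v$ occupies in $\gamma$.

(1) Otherwise there is an integer $c$ such that $\drm(\gamma(t),\beta(c-t)) \le \kappa$ for all integers $t \in [t_0,t_0+4L]$. Choose a block $[a,a+L]$ of $\gamma$ with $t_0+2L \le a \le t_0+3L$, and a block $[b,b+L]$ of $\beta$ with $c-a \le b \le c-a+L$. Both blocks lie in the range where the rays are close. The reflection $t \mapsto c-t$ takes $[b,b+L]$ into $[a-2L,a]$, and takes $[a,a+L]$ into $[b-2L,b]$.

Each of the two blocks has a leg of length at least $L/(n+1) \ge 5\ell$. Let $I$, with label $i$, be such a leg for $\gamma$, and let $I'$, with label $j$, be such a leg for $\beta$. There are $\ell$ consecutive integers $s$ with $[s-\ell,s+2\ell] \subseteq I'$. For each of them, $t=c-s-\ell$ lies in $[a-2L,a-2\ell]$. The points $\gamma(t+\ell)$ and $\gamma(t)$ are $\kappa$-close to $\beta(s)$ and $\beta(s+\ell)$, respectively. So (A1) for $\beta$ gives
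\[
\gamma(t+\ell)^{-1}\gamma(t) \in \Lambda_j(\delta+\kappa).
\]
By (A2) for $\gamma$ we have $i \to j$. The same argument with the two rays exchanged gives $j \to i$, contradicting Lemma~\ref{tournament}(1).

(2) Otherwise there is an integer $c$ such that $\drm(\gamma(t),\beta(c+t)) \le \kappa$ on the same interval. The interval $(t_0,t_0+L)$ meets at most two blocks of $\gamma$, and so contains at most $2(n+1)$ endpoints of legs. The same holds for its translate by $c$ and the ray $\beta$. Hence some subinterval of length $L/(4n+5)=3\ell$ lies in a single leg of $\gamma$, and its translate lies in a single leg of $\beta$. Let the labels be $i \in J$ and $j \in J'$. By (A1), for a suitable integer $t$ we have
\[
\gamma(t)^{-1}\gamma(t+\ell) \in \Lambda_i(\delta) \cap \Lambda_j(\delta+\kappa).
\]
Since $i \ne j$, this contradicts \eqref{disjoint}.
\end{proof}

\subsection{Construction of the quasi-fibrings}

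Put $T=4L+3\mu$. For every class $J$, let $W_J$ be the set of $J$-segments of length $T$. Let $\phi_J$ be the homogenisation of the quasimorphism that Lemma~\ref{counting} associates to $W_J$.

\begin{prop}\label{positive}
Let $\phi=\sum_J \lambda_J\phi_J$, with $\lambda_J \in \R$. If at least one coefficient is positive, then $\phi \in Q\Sigma^n(G)$.
\end{prop}
\begin{proof}
Suppose that $\lambda_J>0$. Let $\gamma$ be $J$-admissible from time $m$, and let $s,t$ be integers with $m \le s \le t$. Using $\gamma$ itself as a path, we get
\[
c_{W_J}(\gamma(s),\gamma(t)) \ge \lfloor (t-s)/T \rfloor.
\]
Lemma~\ref{counting}(1) and Proposition~\ref{irreversible} show that
\begin{align*}
c_{W_{J'}}(\gamma(t),\gamma(s)) &= 0 \quad \text{for all classes } J',\\
c_{W_{J'}}(\gamma(s),\gamma(t)) &= 0 \quad \text{for all classes } J' \ne J.
\end{align*}
Homogenisation changes a quasimorphism by a bounded amount. So there is a constant $C_0$, independent of $\gamma$ and $m$, such that
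\begin{equation}\label{growth}
\phi(\gamma(t))-\phi(\gamma(s)) \ge \frac{\lambda_J}{T}(t-s)-C_0 \qquad \text{for all real } t \ge s \ge m.
\end{equation}
Admissible rays exist by Proposition~\ref{plenty}, and therefore $\phi \ne 0$.

We show that $\phi$ is $n$-ascending. Fix a map $e$ as in Lemma~\ref{outward}, with $A=\emptyset$. Let $u \colon \Dbb^n \to G$ be $r$-continuous, let $\bar u$ be a realisation, and put $f=e\bar u$. A partition of unity gives a map $m \colon \Dbb^n \to [0,\infty)$ that differs from $x \mapsto |u(x)|$ by at most $r$. Apply Proposition~\ref{plenty} to $J$, $f$ and $m$, and choose based rays $\gamma_x$ to $f'(x)$.

By (H3), any based ray to $f(x)$ is at bounded distance from $u(x)$ at time $m(x)$. By (H1), so is $\gamma_x$. The bounds depend on $r$, but not on $u$ or $x$. Put
\[
U(x,0)=u(x), \qquad U(x,t)=\gamma_x(m(x)+t) \quad \text{for } t>0.
\]
This function differs from the $(2\delta+2)$-continuous function $\gamma_x(m(x)+t)$ only at $t=0$, and there by a bounded amount. By \eqref{growth} it satisfies Definition~\ref{ascending}. We conclude by Theorem~\ref{criteria}.
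\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Up to sign, every non-trivial linear combination of the $\phi_J$ has a positive coefficient. By Proposition~\ref{positive}, the $M$ quasimorphisms $\phi_J$ are therefore linearly independent.

Let $F \subseteq G$ be finite. Consider the space of combinations $\phi=\sum \lambda_J\phi_J$ that vanish on $S \cup F$ and satisfy $\sum \lambda_J=0$. Its dimension is at least $M-1-|S \cup F|$. A non-zero element $\phi$ has coefficients of both signs, so $\pm\phi \in Q\Sigma^n(G)$. As $\phi$ vanishes on $S$, it is not a homomorphism. By Theorem~\ref{kernel} it is a quasi-fibring of type $\Ftt_n$. Since $M$ was arbitrary, this proves (1).

For (2), take such a $\phi$. For large $t$, the quasimorphism $\phi+\psi/t$ has positive defect, and both it and its negative lie in $Q\Sigma^n(G)$, by Theorem~\ref{general}\eqref{g open}. So $t\phi+\psi$ is a quasi-fibring of type $\Ftt_n$, and it agrees with $\psi$ on $F$.
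\end{proof}

\section{Examples}

The four examples below prove the four parts of Corollary~\ref{applications}.

\begin{ex}\label{menger}
The $n$-dimensional Menger compactum is $(n-1)$-connected and locally $(n-1)$-connected, and it has the disjoint $n$-discs property~\cite{Bes}. So a hyperbolic group with this boundary has quasi-fibrings of type $\Ftt_n$. Dahmani--Guirardel--Przytycki~\cite{DGP} proved that, with overwhelming probability, a random group at a density in $(0,\frac12)$ is hyperbolic with Menger curve boundary. Such groups therefore quasi-fibre. At densities above $\frac13$ they have property~$(T)$ by \cite{Zuk,KoKo}, and so no subgroup of finite index maps onto $\Z$.
\end{ex}

\begin{ex}
Let
\[
G=\langle s_i,\ i \in \Z/5 \mid s_i^3,\ [s_i,s_{i+1}] \rangle.
\]
This group acts geometrically on a thick right-angled Fuchsian building with a pentagon as quotient, and its boundary is the Menger curve~\cite{Bou,DO}. It is virtually torsion-free, and
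\[
\chi(G)=1-\tfrac53+\tfrac59=-\tfrac19.
\]
As the building is two-dimensional, $b_1^{(2)}(G) \ge \frac19$. Hence no subgroup of finite index in $G$ fibres algebraically~\cite[Theorem 7.2]{Luck}. By Example~\ref{menger}, all of them quasi-fibre.
\end{ex}

For the remaining examples we need an obstruction.

\begin{lemma}\label{euler}
Let $G$ have a finite classifying space, and let $\phi \in Q^h(G)$.
\begin{enumerate}
\item If $\phi \in Q\Sigma^k(G)$, then $\Hrm_i(G;\nov)$ and $\Hrm^i(G;\nov)$ vanish for $i \le k$.
\item If $\Hrm_i(G;\nov)=0$ for all $i$, then $\chi(G)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Cbf$ be a finite free resolution of $\Z$, and put $\widehat\Cbf=\nov \otimes_{\Z G} \Cbf$. In (1), Theorem~\ref{sikorav} shows that $\widehat\Cbf$ is exact in degrees at most $k$. So it has a chain contraction in these degrees, and hence so does its dual.

In (2), the complex $\widehat\Cbf$ is contractible, so its even and odd parts are isomorphic. The coefficient of $1 \in G$ defines an additive function $\mathrm{tr} \colon \nov \to \Z$ with $\mathrm{tr}(ab)=\mathrm{tr}(ba)$ and $\mathrm{tr}(1)=1$. Applying it to the two products of a pair of mutually inverse matrices shows that the two parts have the same rank.
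\end{proof}

Note that for every homomorphism $w \colon G \to \{\pm1\}$, the anti-involution $g \mapsto w(g)g^{-1}$ interchanges $\nov$ and $\novm$. So Poincar\'e duality relates cohomology with coefficients in one of these rings to homology with coefficients in the other.

\begin{ex}
Let $G$ be the fundamental group of a closed negatively curved manifold of dimension $d \ge 4$. Then $\partial G$ is a $(d-1)$-sphere, which by general position has the disjoint $n$-discs property whenever $2n<d-1$. So Theorem~\ref{main} applies with $n=\lfloor d/2\rfloor-1$.

Suppose that $\chi(G) \ne 0$, so that $d=2k$ is even. If $\pm\phi \in Q\Sigma^k(G)$, then Lemma~\ref{euler}(1) and duality give
\[
\Hrm_i(G;\nov)=0 \quad\text{and}\quad \Hrm_{2k-i}(G;\nov) \cong \Hrm^i(G;\novm)=0 \qquad \text{for } i \le k.
\]
This contradicts Lemma~\ref{euler}(2). In particular, the fundamental group of every closed hyperbolic $2k$-manifold with $k \ge 2$ contains an approximate kernel that is approximately of type $\Ftt_{k-1}$ but not of type $\Ftt_k$. This also shows that the disjoint $n$-discs property in Theorem~\ref{main} cannot be weakened to the disjoint $(n-1)$-discs property.
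\end{ex}

\begin{ex}
Let $G$ be as in Corollary~\ref{applications}(4). It has a finite classifying space, and its cohomological dimension is $2$ by Bestvina--Mess~\cite{BM}. Kapovich--Kleiner~\cite{KK} proved that $\partial G$ is either the Menger curve or the Sierpi\'nski carpet. In the first case $G$ quasi-fibres. In the second case they showed that $G$, together with finitely many closed surface subgroups $H_j$, is a Poincar\'e duality pair of dimension $3$, and that $\chi(G)=\frac12\sum_j\chi(H_j)<0$.

Suppose that $\partial G$ is the carpet and that $\pm\phi \in Q\Sigma(G)$. By Lemma~\ref{euler}(1) and duality,
\[
\Hrm_2(G,\{H_j\};\nov) \cong \Hrm^1(G;\novm)=0.
\]
By duality for surfaces, $\Hrm_2(H_j;\nov)$ consists of elements of $\nov$ that are invariant up to sign under $H_j$. The support of such an element is a union of cosets of $H_j$. But $\phi \le 0$ on infinitely many elements of $H_j$, so $\phi$ is bounded above on an infinite subset of every coset. Hence the support is empty, and $\Hrm_2(H_j;\nov)=0$. The exact sequence of the pair now gives $\Hrm_2(G;\nov)=0$. The groups $\Hrm_i(G;\nov)$ with $i \le 1$ vanish by Lemma~\ref{euler}(1), and those with $i \ge 3$ vanish for dimension reasons. This contradicts Lemma~\ref{euler}(2), and so $G$ does not quasi-fibre.
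\end{ex}

\end{document}
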